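\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of Gonz\'alez's constraint on the automorphisms of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gonz\'alez's criterion, which uses point counts to exclude automorphisms of prime power order on a curve over a finite field. The proof also lowers the threshold in the criterion, and we measure this gain on two families of curves.
\end{abstract}

\section{Introduction}
Throughout, curves are smooth, projective and geometrically irreducible. The genus $g>1$ of a curve $X$ bounds the orders of its automorphisms, but does not tell which orders occur. Over a finite field $\F_q$, more can be learned by counting points. Gonz\'alez \cite[Theorem 1]{Go} attached to each prime power $N^m$ a sequence of residues $P_{N^m}(n)$, recalled in Section 2, and proved that $\Aut_{\F_q}(X)$ has no element of order $N^m$ when
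\begin{equation}\label{old}
\sum_{n\geq 1}P_{N^m}(n)>\left\lfloor\frac{2g}{N-1}\right\rfloor+2\,\frac{N^m-1}{N-1}\,.
\end{equation}
The criterion grew out of a parity argument in \cite[Section 5]{GoS}, and it has been used to find automorphism groups of modular curves in \cite{Go,BG1,BG2}.

The proof in \cite{Go} compares the sum with the number of ramification points of $X\to X/\langle u\rangle$, where $u$ has order $N^m$. It sorts these points into $m$ classes according to their stabilizers, writes the Riemann--Hurwitz formula with one term for each class, and estimates the resulting weighted sum. We show that this analysis is unnecessary. A point with nontrivial stabilizer is fixed by $u^{N^{m-1}}$, so it suffices to count the fixed points of one automorphism of prime order. This shortens the proof and replaces the last term of (\ref{old}) by $2$.

The idea of counting orbits is Gonz\'alez's; a similar congruence appears in \cite[Lemma 2.5]{CN}. The bound for the number of fixed points of an automorphism of prime order is classical (cf.\ \cite[V.1]{FK}), and we rederive it. Our contribution is the reduction to prime order. For $m=1$ there is nothing to reduce, and our proof is that of \cite{Go} with less bookkeeping. These comparisons refer to the arXiv text of \cite{Go}. We have not consulted the journal text, which is quoted in \cite{BG1,BG2} for a weighted criterion for involutions; that criterion is recovered in Remark \ref{weights}.

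Section 2 contains the theorem and its proof. In Section 3 we check that the new criterion is strictly stronger than (\ref{old}) and that its threshold is attained.

\section{Automorphisms of prime power order}
Let $X$ be a curve of genus $g>1$ over $\F_q$, let $N$ be a prime and let $m\geq 1$. The sets
$$
X_n:=X(\F_{q^n})\setminus\bigcup_{1\leq i<n}X(\F_{q^i})\,,\qquad n\geq 1\,,
$$
form a partition of $X(\overline{\F}_q)$. Let $P_{N^m}(n)\in\{0,\dots,N^m-1\}$ be the remainder of $|X_n|$ modulo $N^m$. This is the sequence of \cite{Go}, since $|X_n|=|\cup_{i\leq n}X(\F_{q^i})|-|\cup_{i<n}X(\F_{q^i})|$.

As in \cite{Go}, we use the Riemann--Hurwitz inequality, which holds in every characteristic \cite[IV, 2.2 and 2.4]{Ha}: a separable covering $X\to Y$ of degree $d$, with ramification indices $e_Q$ at the geometric points $Q$, satisfies $2g-2\geq d\,(2g_Y-2)+\sum_Q(e_Q-1)$.

\begin{teo}\label{main}
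The group $\Aut_{\F_q}(X)$ has no element of order $N^m$ if
\begin{equation}\label{new}
\sum_{n\geq 1}P_{N^m}(n)>\left\lfloor\frac{2g}{N-1}\right\rfloor+2\,.
\end{equation}
In particular, it has no such element if (\ref{old}) holds.
\end{teo}

\noindent{\bf Proof.} Suppose that $u\in\Aut_{\F_q}(X)$ has order $N^m$. Put $v=u^{N^{m-1}}$ and let $F\subset X(\overline{\F}_q)$ be the set of fixed points of $v$.

As $u$ is defined over $\F_q$ and commutes with $v$, the group $\langle u\rangle$ acts on $X_n\setminus F$. It acts freely, because each of its nontrivial subgroups contains $v$. Thus $|X_n|\equiv|X_n\cap F|\pmod{N^m}$, and so $P_{N^m}(n)\leq|X_n\cap F|$.

The Galois covering $X\to X/\langle v\rangle$ has degree $N$ and is totally ramified at the points of $F$, whence $2g-2\geq-2N+(N-1)|F|$. Therefore
\begin{equation}\label{chain}
\sum_{n\geq 1}P_{N^m}(n)\leq|F|\leq\frac{2g}{N-1}+2\,.
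\end{equation}
Since $|F|$ is an integer, this contradicts (\ref{new}). \hfill $\Box$

\medskip
The following remarks are not needed for the proof.

\begin{rem}
The set $F$ is the ramification locus of $X\to X/\langle u\rangle$. Hence the first inequality in (\ref{chain}) also gives \cite[Remark 2 and Corollary 2]{Go}: any better bound for the size of this locus may replace the right-hand side of (\ref{new}).
\end{rem}

\begin{rem}\label{weights}
Frobenius permutes $X_n\setminus F$ in orbits of length $n$, so $|X_n\setminus F|$ is divisible by $n$ as well as by $N^m$. Theorem \ref{main} therefore holds, with the same proof, when $P_{N^m}(n)$ is replaced by the remainder of $|X_n|$ modulo $\lcm(n,N^m)$. For $N^m=2$, this remainder is $n$ if both $n$ and $|X_n|/n$ are odd, and $0$ otherwise. This gives the weighted criterion \cite[Lemma 1]{BG2}.
\end{rem}

\begin{rem}
At the cost of a few lines, one can also avoid quotient curves and ramification theory, and deduce the second inequality in (\ref{chain}) from Riemann's inequality $\dim L(D)\geq\deg D+1-g$ \cite[Theorem 1.4.17]{St}. The argument adapts the classical count of the zeros of $f-f\circ v$ (cf.\ \cite[V.1]{FK}), using the determinant familiar from the definition of the discriminant.

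Work over $\overline{\F}_q$. The set $F$ is finite because $v\neq1$. Choose $S\notin F$ and put $O=\sum_{j=0}^{N-1}v^j(S)$, a sum of $N$ distinct points. Let $E$ be a divisor of maximal degree with $L(E)=0$; then $\deg E\leq g-1$. Choose $D$ linearly equivalent to $E+O$, with support disjoint from $F$ and $O$. We have $\dim L(D)\geq N$, since otherwise the removal of $N-1$ suitable points from $D$ would contradict the maximality of $\deg E$. As $L(D-O)=0$, evaluation at the points of $O$ is an isomorphism $L(D)\to\overline{\F}_q^{\,N}$. So, for a basis $f_0,\dots,f_{N-1}$ of $L(D)$, the function
$$
\Delta=\det\,(f_i\circ v^j)_{0\leq i,j<N}
$$
is nonzero at $S$. A change of basis multiplies $\Delta$ by a nonzero constant. Given $Q\in F$, choose the basis with $\ord_Qf_i\geq i$. Every entry in row $i$ then has order at least $i$ at $Q$, so $\ord_Q\Delta\geq N(N-1)/2$. Taking the degree of the effective divisor $\operatorname{div}\Delta+\sum_j(v^j)^*D$, we get
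$$
|F|\,\frac{N(N-1)}{2}\leq N\deg D\leq N(g+N-1)\,,
$$
which is the required bound.
\end{rem}

\section{Application to two families of curves}
Since (\ref{old}) implies (\ref{new}), Theorem \ref{main} covers the applications to modular curves in \cite[Section 3]{Go}. For $m>1$ the two conditions differ, and the examples below compare them.

\subsection{The Fermat curves}
Let $N\geq5$ be prime, let $q\equiv1\pmod N$ and let $X$ be the plane curve $x^N+y^N+z^N=0$, of genus $(N-1)(N-2)/2$. Multiplying $x$ and $y$ by $N$-th roots of unity gives a group of $N^2$ automorphisms over $\F_q$. It acts freely outside the $3N$ points with $xyz=0$, all of which are rational. As $3N<N^2$, we obtain $P_{N^2}(1)=3N$ and $P_{N^2}(n)=0$ for $n>1$.

For $m=2$, the right-hand side of (\ref{old}) is $3N$ and that of (\ref{new}) is $N$. Thus Theorem \ref{main} detects the well-known absence of automorphisms of order $N^2$, whereas condition (\ref{old}) fails.

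\subsection{The curves $y^N=x^{M+1}-x$}
Let $m\geq2$ and $N^m\neq4$, and put $M=N^{m-1}$. Suppose that $\F_q$ contains a primitive $N^m$-th root of unity $\zeta$. The smooth projective model $X$ of $y^N=x^{M+1}-x$ has one point at infinity and genus $g=(N-1)M/2>1$. The automorphism $u(x,y)=(\zeta^Nx,\zeta y)$ has order $N^m$, and $v=u^M$ sends $(x,y)$ to $(x,\zeta^My)$. So $F$ consists of the point at infinity and the $M+1$ points with $y=0$. These points are rational and $M+2<N^m$, hence
$$
\sum_{n\geq1}P_{N^m}(n)=P_{N^m}(1)=M+2=\frac{2g}{N-1}+2\,.
$$
Consequently, for each of these prime powers, the constant $2$ in (\ref{new}) cannot be lowered.

\end{document}
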